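\documentclass[a4paper, 10pt]{article}
\title{A short proof of the degree bound for generalized weights\\ of convolutional codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\maketitle

\begin{abstract}
In 2022 Gorla and Salizzoni introduced generalized weights of convolutional codes and proved that they are realized by codewords whose degree is bounded in terms of the code parameters. We give a short, self-contained proof of their theorem, with a smaller bound. It uses the pigeonhole principle once, together with the fact that a nonzero polynomial of degree at most $r$ over a field has at most $r$ roots. We then refine the bound, answering a question of the same authors. For noncatastrophic codes we obtain a bound which is polynomial in the parameters and independent of the field size, while for arbitrary codes exponential growth in the internal degree is unavoidable.
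\end{abstract}

\section{Introduction}

Generalized weights measure how small the support of a subcode of a given size can be. For linear block codes they go back to Helleseth, Kl\o ve, and Mykkeltveit~\cite{HKM} and to Wei~\cite{Wei}. A block code has finitely many subcodes, so its generalized weights can be found by inspection. A convolutional code has infinitely many, and one needs to know how far the search must go. For the free distance this is an old problem, see e.g.~\cite{MR}.

In~\cite{RY}, Rosenthal and York extend generalized Hamming weights to convolutional codes by minimizing over $\F_q$-linear subspaces. In~\cite{GS}, Gorla and Salizzoni minimize over $\F_q[x]$-submodules instead and obtain invariants $d_1(\Cc),\dots,d_k(\Cc)$ of a code $\Cc\subseteq\F_q[x]^n$ of rank $k$. Their main result on computing these invariants is~\cite[Theorem 4.8]{GS}. It states that, if $\Cc$ has a generator matrix of degree $\delta_1$, then $d_r(\Cc)$ is realized by a subcode generated by codewords of degree at most
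\begin{equation}\label{eqn:GS}
\left((r+2)q^{\delta_1kr}+1\right)\left(n(\delta_1+1)-k+r\right)+\delta_1.
\end{equation}
In~\cite[Question 4.9]{GS} they ask whether this bound can be sharpened.

The idea in~\cite{GS} is that codewords of large degree and small support share a long run of zeros, part of which can be cut out. The difficulty is that a cut may lower the rank of the module that they generate. Gorla and Salizzoni overcome it by constructing a chain of $r+2$ cuts and following the monomials in the expansion of a determinant along the chain. We know of no other proof of their theorem. In~\cite[Section 3]{GS2}, the same authors count repeated states to bound the time at which generalized column distances stabilize. There the independence condition only involves the initial information vectors, so this difficulty does not arise.

Our purpose is to give a simpler proof of~\eqref{eqn:GS}. We take from~\cite{GS} the idea of shortening a run of zeros and that of trying several cuts, and we make two changes. First, we compare the tails of the codewords modulo $\Cc$, which makes it evident that a cut produces codewords. This is a variant of the state space introduced by Forney in~\cite{For}, see also~\cite{Hol}. Second, we regard all the cuts as values of a single matrix $A+yB$, where $y$ is a new variable. Its maximal minors have degree at most $r$ in $y$, so at most $r$ cuts can lower the rank. No result of~\cite{GS} is assumed.

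Section 2 contains the definitions and an elementary estimate for $d_r(\Cc)$. In Section 3 we prove the bound $(r+1)q^{r\delta}d_r(\Cc)$, where $\delta\leq k\delta_1$ is the internal degree, and deduce~\eqref{eqn:GS}. Section 4 is not needed for this proof. There we lower the bound to $(r+1)q^{\delta}d_r(\Cc)$ in general and to $\delta(d_r(\Cc)-1)$ for noncatastrophic codes, and we discuss sharpness.

\section{Preliminaries}

We write a vector $c\in\F_q[x]^n$ as $c=\sum_{t\geq0}c[t]x^t$ with $c[t]\in\F_q^n$. Its \textbf{support} $\supp(c)$ is the set of pairs $(j,t)$ such that the $j$-th entry of $c[t]$ is nonzero. The support of a set of vectors is the union of their supports, and it coincides with the support of their $\F_q$-linear span. The support of a polynomial matrix is that of the set of its rows, and its rank is taken over the field $\F_q(x)$. The degree of a vector or a matrix is the largest degree of an entry, with $\deg(0)=-\infty$. For matrices $A,B\in\F_q[x]^{r\times n}$ we have
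\begin{equation}\label{eqn:supp}
|\supp(A+x^tB)|=|\supp(A)|+|\supp(B)|\quad\text{whenever }\deg(A)<t,
\end{equation}
since $A$ and $x^tB$ involve different powers of $x$.

An $(n,k,\delta)$ \textbf{convolutional code} is a submodule $\Cc\subseteq\F_q[x]^n$ of rank $k\geq 1$ and internal degree $\delta$. Here the \textbf{internal degree} is the largest degree of a $k\times k$ minor of a generator matrix, that is, of a matrix whose rows are a basis of $\Cc$. Throughout the paper we fix a row-reduced generator matrix $G$, which always exists~\cite{Kal}. This means that its rows $g_1,\dots,g_k$ have degrees $\delta_1\geq\dots\geq\delta_k$ with $\delta_1+\dots+\delta_k=\delta$. Our arguments apply unchanged to any other generator matrix, if one reads $\delta$ as the sum of its row degrees.

\begin{definition}[{\cite[Definitions 3.3 and 3.5]{GS}}]
The \textbf{weight} $\wt(\Dd)$ of a convolutional code $\Dd$ is the least cardinality of the support of a basis of $\Dd$. For $1\leq r\leq k$, the $r$-th \textbf{generalized weight} $d_r(\Cc)$ is the least weight of a subcode of $\Cc$ of rank at least $r$. A subcode of rank $r$ and weight $d_r(\Cc)$ is said to \textbf{realize} $d_r(\Cc)$.
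\end{definition}

Discarding elements of a basis does not enlarge its support, hence
$$d_r(\Cc)=\min\{|\supp(U)| : U\in\F_q[x]^{r\times n}\text{ has rank }r\text{ and its rows belong to }\Cc\}.$$
We say that a matrix $U$ \textbf{realizes} $d_r(\Cc)$ if it attains this minimum. The subcode generated by its rows then realizes $d_r(\Cc)$.

The following estimate appears in~\cite[Proposition 3.8]{GS}. We only need it in order to express our bounds in terms of the code parameters.

\begin{lemma}\label{lemma:singleton}
For $1\leq r\leq k$ one has $d_r(\Cc)\leq n(\delta_1+1)-k+r$.
\end{lemma}

\begin{proof}
The codewords $mG$ with $m\in\F_q^k$ are supported on the $n(\delta_1+1)$ positions $(j,t)$ with $t\leq\delta_1$. Vanishing at $k-r$ chosen positions imposes $k-r$ linear conditions on $m$. Let the rows of $M\in\F_q^{r\times k}$ be $r$ linearly independent solutions. Then $MG$ has rank $r$ and $|\supp(MG)|\leq n(\delta_1+1)-(k-r)$.
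\end{proof}

\section{The degree bound}

This section contains the proof of~\eqref{eqn:GS}. For $t\geq0$, the $t$-th \textbf{tail} of $c\in\F_q[x]^n$ is
$$\tau_t(c)=\sum_{j\geq t}c[j]x^{j-t}.$$
We first observe that the tails of all codewords lie in at most $q^\delta$ cosets of $\Cc$.

\begin{lemma}\label{lemma:tails}
Let $\Cc$ be an $(n,k,\delta)$ convolutional code. There is an $\F_q$-linear space $V\subseteq\F_q[x]^n$ with $\dim(V)\leq\delta$ such that $\tau_t(c)\in\Cc+V$ for all $c\in\Cc$ and $t\geq0$.
\end{lemma}

\begin{proof}
Let $V=\langle\tau_j(g_i)\mid 1\leq i\leq k,\ 1\leq j\leq\delta_i\rangle_{\F_q}$. Since $\tau_t$ is $\F_q$-linear, we may assume that $c=x^mg_i$. If $t\leq m$, then $\tau_t(c)=x^{m-t}g_i\in\Cc$. If $t>m$, then $\tau_t(c)=\tau_{t-m}(g_i)$ is either zero or one of the generators of $V$.
\end{proof}

\begin{theorem}\label{theorem:main}
Let $\Cc$ be an $(n,k,\delta)$ convolutional code and let $1\leq r\leq k$. Then $d_r(\Cc)$ is realized by a subcode generated by codewords of degree smaller than $(r+1)q^{r\delta}d_r(\Cc)$.
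\end{theorem}

\begin{proof}
Among the matrices that realize $d_r(\Cc)$, choose $U$ of least degree $D$. For $0\leq t\leq D$ write
$$U=A_t+x^tB_t\quad\text{with }\deg(A_t)<t,$$
so that the rows of $B_t$ are the $t$-th tails of the rows of $U$. Label $t$ with the number $|\supp(A_t)|$ and with the ordered list of the cosets modulo $\Cc$ of the $r$ rows of $B_t$. Since $B_t\neq0$, we have $0\leq|\supp(A_t)|<d_r(\Cc)$. Hence, by Lemma~\ref{lemma:tails}, there are at most $q^{r\delta}d_r(\Cc)$ labels.

Suppose that $D\geq(r+1)q^{r\delta}d_r(\Cc)$. Then there are $r+2$ indices $s_0<\dots<s_r<t$ with the same label. Let $s\in\{s_0,\dots,s_r\}$. As $A_s$ is a truncation of $A_t$ and their supports have the same cardinality, $A_s=A_t$. Therefore
$$A_t+x^sB_t=U+x^s(B_t-B_s).$$
The right hand side shows that the rows of this matrix belong to $\Cc$. Since $\deg(A_t)<s$, the left hand side shows that its degree is $D-(t-s)<D$ and, by~\eqref{eqn:supp}, that its support has cardinality $|\supp(A_t)|+|\supp(B_t)|=d_r(\Cc)$. By the minimality of $D$, its rank is smaller than $r$.

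Now let $y$ be a new variable. Each $r\times r$ minor of $A_t+yB_t$ is a polynomial in $y$ of degree at most $r$ over $\F_q(x)$. We have just shown that it vanishes at the $r+1$ distinct points $x^{s_0},\dots,x^{s_r}$, so it is the zero polynomial. Setting $y=x^t$ gives $\rk(U)<r$, a contradiction.
\end{proof}

The theorem of Gorla and Salizzoni follows at once.

\begin{corollary}[{\cite[Theorem 4.8]{GS}}]\label{corollary:GS}
Let $\Cc$ be an $(n,k,\delta)$ convolutional code with largest row degree $\delta_1$ and let $1\leq r\leq k$. Then $d_r(\Cc)$ is realized by a subcode generated by codewords whose degree is smaller than
$$(r+1)q^{\delta_1kr}\left(n(\delta_1+1)-k+r\right),$$
hence smaller than~\eqref{eqn:GS}.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{theorem:main}, Lemma~\ref{lemma:singleton}, and the inequality $\delta\leq k\delta_1$.
\end{proof}

\begin{remark}
A single cut may indeed lower the rank, as pointed out in~\cite[Example 4.7]{GS}. In our notation, the phenomenon is illustrated by
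$$A+yB=\begin{pmatrix} y & x\\ x & 1\end{pmatrix},$$
whose determinant is $y-x^2$. Replacing $y=x^t$ by $y=x^s$ with $2\leq s<t$ lowers the rank exactly when $s=2$.
\end{remark}

\section{Sharper bounds}

In this section we take a closer look at the labels that occur along a run of zeros. Long runs are classically associated with catastrophic encoders, through the cycles of weight zero in the state diagram, see e.g.~\cite{Glu}. The next lemma is the form of this principle that we need.

\begin{lemma}\label{lemma:torsion}
Let $V$ be as in Lemma~\ref{lemma:tails} and suppose that $b,xb,\dots,x^\delta b\in\Cc+V$. Then $pb\in\Cc$ for some nonzero $p\in\F_q[x]$, and $fb\in\Cc+V$ for every $f\in\F_q[x]$.
\end{lemma}

\begin{proof}
The given $\delta+1$ vectors are $\F_q$-linearly dependent modulo $\Cc$, so $pb\in\Cc$ for some $p\neq0$ of degree at most $\delta$. If $f'$ is the remainder of $f$ modulo $p$, then $fb\in\Cc+f'b\subseteq\Cc+V$.
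\end{proof}

A code $\Cc$ is \textbf{noncatastrophic} if it has a left-prime generator matrix. Equivalently, $G$ has a right inverse $H\in\F_q[x]^{n\times k}$, see~\cite[Theorem 10.2.6]{LPR}. In this case $\Cc=\{c\in\F_q[x]^n : cHG=c\}$. Hence, for $b\in\F_q[x]^n$ and $p\in\F_q[x]\setminus\{0\}$,
\begin{equation}\label{eqn:noncat}
pb\in\Cc\quad\text{implies}\quad b\in\Cc.
\end{equation}

\begin{proposition}\label{proposition:sharper}
Let $\Cc$ be an $(n,k,\delta)$ convolutional code, let $1\leq r\leq k$, and let $D$ be the least degree of a matrix that realizes $d_r(\Cc)$.
\begin{enumerate}
\item One has $D<(r+1)q^\delta d_r(\Cc)$.
\item If $\Cc$ is noncatastrophic, then $D\leq\delta(d_r(\Cc)-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep the notation of the proof of Theorem~\ref{theorem:main}. The values of $|\supp(A_t)|$ partition $\{0,\dots,D\}$ into at most $d_r(\Cc)$ intervals. On an interval $I$ with largest element $T$ we have $A_t=A_T$, hence $B_t=x^{T-t}B_T$. If $|I|>\delta$, it follows from Lemma~\ref{lemma:tails} that Lemma~\ref{lemma:torsion} applies to every row of $B_T$.

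1. The proof of Theorem~\ref{theorem:main} shows that no label occurs $r+2$ times, so it suffices to show that at most $q^\delta$ labels occur on each interval $I$. This is clear if $|I|\leq\delta$. Otherwise, by Lemma~\ref{lemma:torsion}, the rows of $B_T$ generate a submodule $N$ of $\F_q[x]^n/\Cc$ which is contained in $(\Cc+V)/\Cc$. The characteristic polynomial $\chi$ of multiplication by $x$ on $N$ has degree $\dim(N)\leq\delta$, and it annihilates $N$ by the Cayley--Hamilton theorem. The label of $t\in I$ is therefore determined by $x^{T-t}$ modulo $\chi$, which takes at most $q^\delta$ values.

2. We claim that, for $1\leq t\leq D$, some row of $B_t$ does not belong to $\Cc$. Otherwise the rows of both $B_t$ and $A_t=U-x^tB_t$ are codewords of degree smaller than $D$. They generate a module which contains the rows of $U$, so $r$ of them are linearly independent over $\F_q(x)$. The support of these $r$ codewords has cardinality at most $|\supp(A_t)|+|\supp(B_t)|=d_r(\Cc)$. This contradicts the minimality of $D$ and proves the claim.

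By the claim and~\eqref{eqn:noncat}, $x$ does not divide $U$, so the first interval is $\{0\}$. By the claim, Lemma~\ref{lemma:torsion}, and~\eqref{eqn:noncat}, each of the remaining intervals has at most $\delta$ elements. They cover $\{1,\dots,D\}$ and there are at most $d_r(\Cc)-1$ of them.
\end{proof}

We close with two examples. The first attains the bound for noncatastrophic codes. The second shows that no bound which is polynomial in $\delta$ can hold for all codes.

\begin{example}
(a) The code $\Cc=\langle(1,x^\delta)\rangle_{\F_q[x]}$ is a noncatastrophic $(2,1,\delta)$ code with $d_1(\Cc)=2$. All of its nonzero codewords have degree at least $\delta=\delta(d_1(\Cc)-1)$.

(b) Let $\delta\geq1$, let $\alpha$ generate the group $\F_{q^\delta}^*$, and let $\Cc\subseteq\F_q[x]$ be the $(1,1,\delta)$ code generated by the minimal polynomial of $\alpha$ over $\F_q$. Then $\Cc$ contains $x^{q^\delta-1}-1$ and no monomial, so $d_1(\Cc)=2$. If $ax^i+bx^j\in\Cc$ with $i<j$ and $a,b\in\F_q^*$, then $\alpha^{j-i}\in\F_q^*$, hence $(q^\delta-1)/(q-1)$ divides $j-i$. Together with Proposition~\ref{proposition:sharper}, this gives
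$$\frac{q^\delta-1}{q-1}\leq D<4q^\delta.$$
For $r=1$ and fixed $q$, the general bound is thus attained up to a constant factor for every $\delta\geq 1$.
\end{example}

\begin{thebibliography}{10}

\bibitem{For}
G.~D. Forney.
\newblock Convolutional codes {I}: Algebraic structure.
\newblock {\em IEEE Transactions on Information Theory}, 16(6):720--738, 1970.

\bibitem{Glu}
H.~Gluesing-Luerssen.
\newblock On the weight distribution of convolutional codes.
\newblock arXiv:cs/0501016, 2005.

\bibitem{GS}
E.~Gorla and F.~Salizzoni.
\newblock Generalized weights of convolutional codes.
\newblock arXiv:2207.12170, July 2022.
\newblock Statement numbers and comparisons refer to this version.

\bibitem{GS2}
E.~Gorla and F.~Salizzoni.
\newblock Generalized column distances of convolutional codes.
\newblock arXiv:2212.12265.

\bibitem{HKM}
T.~Helleseth, T.~Kl{\o}ve, and J.~Mykkeltveit.
\newblock The weight distribution of irreducible cyclic codes with block lengths $n_1((q^{\ell}-1)/N)$.
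\newblock {\em Discrete Mathematics}, 18:179--211, 1977.

\bibitem{Hol}
\v{S}.~Holub.
\newblock State spaces of convolutional codes, codings and encoders.
\newblock arXiv:1712.01914, 2017.

\bibitem{Kal}
T.~Kailath.
\newblock {\em Linear systems}.
\newblock Prentice-Hall, Englewood Cliffs, NJ, 1980.

\bibitem{LPR}
J.~Lieb, R.~Pinto, and J.~Rosenthal.
\newblock Convolutional codes.
\newblock In {\em Concise Encyclopedia of Coding Theory}, pages 197--225. Chapman and Hall/CRC, 2021.

\bibitem{MR}
A.~Miczo and L.~D. Rudolph.
\newblock A note on the free distance of a convolutional code.
\newblock {\em IEEE Transactions on Information Theory}, 16(5):646--648, 1970.

\bibitem{RY}
J.~Rosenthal and E.~V. York.
\newblock On the generalized {H}amming weights of convolutional codes.
\newblock {\em IEEE Transactions on Information Theory}, 43(1):330--335, 1997.

\bibitem{Wei}
V.~K. Wei.
\newblock Generalized {H}amming weights for linear codes.
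\newblock {\em IEEE Transactions on Information Theory}, 37(5):1412--1418, 1991.

\end{thebibliography}
\end{document}
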